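# Almost inner derivations of free nilpotent Lie algebras: arbitrary fields and optimal test sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burde, Dekimpe and Verbeke proved that every almost inner derivation of a free nilpotent Lie algebra of characteristic zero is inner. We settle the question over every field. The statement fails only for two generators over $\mathbb F_2$, and there it fails exactly when the class is not $1,2,3,5$ or $7$. For every other rank and field, the condition $D(u)\in[u,\mathfrak g]$ need only be checked on a finite set of elements that does not depend on the class. We determine the smallest size of such a set in all cases. In characteristic zero it is $4$ for two generators and $r+3$ for $r\ge3$ generators.

## 1. Introduction

A derivation $D$ of a Lie algebra $\mathfrak g$ is *almost inner* if $D(u)\in[u,\mathfrak g]$ for all $u\in\mathfrak g$. The notion is due to Gordon and Wilson [GW]. We write $\operatorname{AID}(\mathfrak g)$ and $\operatorname{Inn}(\mathfrak g)$ for the spaces of almost inner and inner derivations.

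Let $K$ be a field, $V$ a $K$-vector space of finite dimension $r\ge2$, and $L=\bigoplus_{d\ge1}L_d$ the free Lie algebra on $V=L_1$. The free nilpotent Lie algebra of class $c$ is $\mathfrak f_{r,c}=L/\bigoplus_{d>c}L_d$.

### Known results

Burde, Dekimpe and Verbeke proved that $\operatorname{AID}(\mathfrak f_{r,c})=\operatorname{Inn}(\mathfrak f_{r,c})$ in the following cases:

* for $c\le3$ over any field [BDV1, Corollary 4.2 and Theorem 5.2];
* for $(r,c)=(2,4)$ over infinite fields, as a case of their result on two-generator free metabelian nilpotent Lie algebras [BDV1, §6];
* for all $r$ and $c$ in characteristic zero [BDV2, Theorem 2.2].

To my knowledge, the last theorem is the best previous result on this question. For later work on almost inner derivations in other directions, see [KO, DG, SV]. The proof in [BDV2] uses the hypothesis at the elements $nx_1+x_i$, $n\in\mathbb N$, and it depends on characteristic zero.

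### New results

Let $\ell_n=\frac1n\sum_{k\mid n}\mu(k)2^{n/k}$, which is the dimension of $L_n$ when $r=2$.

**Theorem A.** *Let $K$ be any field.*

1. *If $(r,K)\neq(2,\mathbb F_2)$, then $\operatorname{AID}(\mathfrak f_{r,c})=\operatorname{Inn}(\mathfrak f_{r,c})$ for all $c$.*
2. *If $K=\mathbb F_2$ and $c\ge3$, then*
$$\dim \operatorname{AID}(\mathfrak f_{2,c})/\operatorname{Inn}(\mathfrak f_{2,c})=2\ell_{c-1}-\ell_c .$$
*Over $\mathbb F_2$, we have $\operatorname{AID}(\mathfrak f_{2,c})=\operatorname{Inn}(\mathfrak f_{2,c})$ if and only if $c\in\{1,2,3,5,7\}$.*

The second result strengthens [BDV2, Theorem 2.2] in characteristic zero as well. For $S\subseteq L$, let $\operatorname{Der}_S(\mathfrak f_{r,c})$ be the space of derivations $D$ with $D(u)\in[u,\mathfrak f_{r,c}]$ for all $u$ in the image of $S$. Call $S$ a *test set* if
$$\operatorname{Der}_S(\mathfrak f_{r,c})=\operatorname{Inn}(\mathfrak f_{r,c})\quad\text{for every }c\ge1 .$$
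Let $\tau(r,K)$ be the least cardinality of a test set.

**Theorem B.** *There is no test set for $(r,K)=(2,\mathbb F_2)$. In all other cases there is a finite one, and:*

1. *$\tau(2,K)=4$ if $\operatorname{char}K=0$, and $\tau(2,K)=\max(4,p+1)$ if $\operatorname{char}K=p>0$.*
2. *For $r\ge3$ we have $\tau(r,K)=r+3$ if $K$ is infinite. If $K=\mathbb F_q$, then $\tau(r,K)=r+k$, where $k$ is the least integer satisfying*
$$k\ge3\qquad\text{and}\qquad \frac{q^k-1}{q-1}\ge r+k .$$

For example, in characteristic zero $\{x,\,y,\,x+y,\,x-y\}$ is a test set on two generators $x,y$.

Call a subset of $V$ *simple* if its elements are nonzero and pairwise non-proportional. In rank two we prove the following exact formula.

**Theorem C.** *Let $r=2$ and let $S\subset V$ be a simple set of $m\ge4$ elements. If $\operatorname{char}K=0$, then $S$ is a test set. If $\operatorname{char}K=p>0$, then*
$$\dim\operatorname{Der}_S(\mathfrak f_{2,c})/\operatorname{Inn}(\mathfrak f_{2,c})=\max(0,\,p+1-m)\sum_{e\ge1,\ p^e<c}p^{e-1}.$$

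Section 5 gives a consequence for free nilpotent groups.

The proofs do not use the results of [BDV1, BDV2]. They use the Poincaré–Birkhoff–Witt theorem, Witt's dimension formula and Jacobson's formula for $p$-th powers [J, Chapter V]. The polynomials $W_j$ in Section 3 are borrowed from the theory of Lax equations with a spectral parameter [AvM].

## 2. Preliminaries

We regard $L$ as a Lie subalgebra of its enveloping algebra, the tensor algebra $A=T(V)=\bigoplus_{d\ge0}A_d$, and we put $L_0=0$. Both algebras are graded by multidegree with respect to any basis of $V$. The projection $A\to\operatorname{Sym}(V)$ kills $L_d$ for $d\geq2$.

Let $\rho$ be the linear map on $A_n$, $n\ge1$, that moves the first tensor factor to the last place.

**Lemma 2.1.**

(a) *If $0\ne v\in V$, $w\in A_d$ and $[v,w]=0$, then $w\in Kv^d$. In particular, $\operatorname{ad}v$ is injective on $L_d$ for $d\ge2$.*

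(b) *Let $x,y$ be distinct members of a basis of $V$. If $a,b\in A_d$ and $[x,a]+[y,b]=0$, then $a,b\in K\langle x,y\rangle$.*

*Proof.* In (b), the element $xa+yb=ax+by$ is fixed by $\rho$, and each word occurring in it begins with $x$ or $y$. Hence every letter of each such word is $x$ or $y$. For (a), apply the same argument to $vw=wv$, using a basis that contains $v$. Finally, $v^d\notin L_d$ for $d\ge2$, because its image in $\operatorname{Sym}(V)$ is nonzero. ∎

For Lie elements, (b) is the fact from [RS] that is used in [BDV2].

For $S\subseteq V$ and $d\ge0$, put
$$
\begin{aligned}
T_d(S)&=\{D\in\operatorname{Hom}(V,L_{d+1}) : D(v)\in[v,L_d]\text{ for all }v\in S\},\\
I_d&=\{v\mapsto[v,w] : w\in L_d\},\\
H_d(S)&=T_d(S)/I_d .
\end{aligned}
$$
Note that $H_0(S)=0$ if and only if $S$ spans $V$. We identify a linear map $V\to L$ with the derivation that extends it.

**Lemma 2.2.**

(a) *For $S\subseteq V$,*
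$$\operatorname{Der}_S(\mathfrak f_{r,c})/\operatorname{Inn}(\mathfrak f_{r,c})\cong\bigoplus_{d=0}^{c-1}H_d(S).$$
*So $S$ is a test set if and only if $H_d(S)=0$ for all $d\geq 0$.*

(b) *If $S\subseteq L$ is a test set, so is the set $S_1\subseteq V$ of degree-one components of its elements.*

*Proof.* A derivation of $\mathfrak f_{r,c}$ is the same as a linear map $V\to\bigoplus_{d=0}^{c-1}L_{d+1}$. For $v\in V$ the subspace $[v,\mathfrak f_{r,c}]$ is graded. This gives (a).

For (b), let $D\in T_d(S_1)$, and view it as a derivation of $\mathfrak f_{r,d+1}$. It kills the derived subalgebra. If $u\in S$ has degree-one component $u_1$, then for some $w\in L_d$ we have
$$D(u)=D(u_1)=[u_1,w]=[u,w]\quad\text{in }\mathfrak f_{r,d+1}.$$
So $D$ is inner, that is, $D\in I_d$. ∎

To compute $\tau(r,K)$, it is therefore enough to consider simple subsets of $V$.

## 3. Two generators

In this section $r=2$. Here $\operatorname{Hom}(V,L_2)=I_1$, as both have dimension $2$. So $H_1(S)=0$ for every $S$, and **we assume $d\ge2$.**

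Let $S$ be a simple set of $m\ge3$ elements. After choosing a basis $x,y$ and rescaling the elements of $S$, we may assume that
$$S=\{y\}\cup\{v_t:t\in\Sigma\},\qquad v_t=x+ty,\qquad \{0,1\}\subseteq\Sigma\subseteq K,\qquad|\Sigma|=m-1 .$$
By Lemma 2.1(a), each class in $H_d(S)$ has a unique representative $D$ with $D(y)=0$. For this representative, $D(v_t)=D(x)$. Hence $D\mapsto D(x)$ gives an isomorphism
$$H_d(S)\cong J_d(\Sigma):=\bigcap_{t\in\Sigma}[v_t,L_d]. \tag{1}$$

The spaces $[x,L_d]$ and $[x+y,L_d]$ have dimension $\ell_d$, and their sum is $L_{d+1}$. Therefore
$$\dim H_d(S)=2\ell_d-\ell_{d+1}\qquad\text{if }m=3. \tag{2}$$
This is the known count of solutions of $[x,a]+[y,b]=0$; see [RS]. These solutions correspond to the special derivations of [AT]. Our task is to understand the effect of further conditions.

### 3.1. The associative equation

Let $\xi,\eta$ be the basis dual to $x,y$. Words in $\xi,\eta$ are dual to words in $x,y$, and we write $\langle\ ,\ \rangle$ for this pairing. Put $\alpha_t=\eta-t\xi$. Then $\xi,\alpha_t$ is the basis dual to $v_t,y$.

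**Lemma 3.1.** *Let either $R=K$ and $t\in K$, or $R=K[t]$ with $t$ an indeterminate. An element $F\in A_{d+1}\otimes R$ lies in $[v_t,A_d\otimes R]$ if and only if it pairs to zero with*
$$\xi^{d+1},\qquad \sum_{a+b=d}\xi^a\alpha_t\xi^b,\qquad \sum_{a+b=n}\xi^a\alpha_t\,\gamma\,\alpha_t\xi^b, \tag{3}$$
*for all $0\le n\le d-1$ and all words $\gamma$ in $\xi,\eta$ of length $d-1-n$.*

*Proof.* Write $v=v_t$ and use the $R$-basis of words in $v,y$. The module $[v,A_d\otimes R]$ is spanned by the differences $vz-zv$, where $z$ is a word of length $d$. So $F$ lies in it exactly when its coefficients sum to zero on each class of the equivalence relation generated by $vz\sim zv$.

These classes are $\{v^{d+1}\}$, the set $\{v^ayv^b:a+b=d\}$, and the sets $\{v^a\,yuy\,v^b:a+b=n\}$ for a fixed word $u$ of length $d-1-n$. This gives (3), with $\gamma$ running over words in $\xi,\alpha_t$. Those words span the same $R$-module as the words of the same length in $\xi,\eta$. ∎

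The elements (3) have degree at most $2$ in $t$, whatever the value of $d$. This is why a test set can be independent of the class.

Write
$$v_t^{\,d}=\sum_{j=0}^dt^j\sigma_j ,$$
so that $\sigma_j\neq0$ is the sum of all words of length $d$ with exactly $j$ letters $y$. For an integer $j\le d$, let $W_j(t)$ be the polynomial part of $t^{-j}v_t^{\,d}$. It has degree $d-j$ and leading coefficient $y^d$.

The identity $[v_t,v_t^{\,d}]=0$ gives $[x,\sigma_i]+[y,\sigma_{i-1}]=0$ for $1\le i\le d$, and $[y,\sigma_d]=0$. Consequently
$$[v_t,W_j(t)]=\begin{cases}[x,\sigma_j]&\text{if }1\le j\le d,\\ 0&\text{if }j\le0.\end{cases} \tag{4}$$
Let $\Lambda_d$ be the span of $[x,\sigma_1],\dots,[x,\sigma_d]$. These elements are nonzero by Lemma 2.1(a) and have different multidegrees, so they form a basis of $\Lambda_d$.

**Lemma 3.2.** *If $F\in A_{d+1}$ and $F=[v_t,w(t)]$ for a polynomial $w(t)\in A_d[t]$, then $F\in\Lambda_d$.*

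*Proof.* We use induction on $n=\deg w$, the case $w=0$ being trivial. Since $F$ does not depend on $t$, comparing coefficients of $t^{n+1}$ shows that the leading coefficient of $w$ commutes with $y$. So it equals $\lambda y^d$ for some $\lambda\in K$. Subtracting $\lambda W_{d-n}$ from $w$ lowers the degree, and by (4) it changes $F$ by an element of $\Lambda_d$. ∎

### 3.2. The Lie solutions

**Lemma 3.3.** *Let $0\le j\le d$. Then $\sigma_j\in L$ if and only if $\operatorname{char}K=p>0$, $d$ is a power of $p$, and $p\nmid j$.*

*Proof.* Suppose first that $\operatorname{char}K=0$, or that $d$ is not a power of the characteristic. Then $\binom dn\ne0$ in $K$ for some $0<n<d$. Let $\Delta$ be the coproduct of $A=U(L)$. Let $\theta:A_d\to A_d$ be the component of $\Delta$ in $A_n\otimes A_{d-n}$, followed by multiplication. Elements of $L$ are primitive, so $\theta(L_d)=0$. On the other hand, $\theta(v_t^{\,d})=\binom dn v_t^{\,d}$, so $\theta(\sigma_j)=\binom dn\sigma_j\ne0$. Hence $\sigma_j\notin L$.

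Now let $\operatorname{char}K=p$ and $d=p^e$. Fix a basis $B$ of $L$. By the Poincaré–Birkhoff–Witt theorem, the elements $b^{p^n}$ with $b\in B$, $n\ge0$ are linearly independent. Let $M\supseteq L$ be their span. Since $\operatorname{ad}(b^{p^n})=(\operatorname{ad}b)^{p^n}$, we have $[M,M]\subseteq L$.

Jacobson's formula says that $(a+a')^p-a^p-a'^p$ is a linear combination of iterated commutators of length $p$ in $a$ and $a'$. So it lies in $L$ for $a,a'\in M$, and in $L[t]$ for $a,a'\in M[t]$. In particular,
$$\Big(\sum\lambda_{b,n}b^{p^n}\Big)^p\equiv\sum\lambda_{b,n}^p\,b^{p^{n+1}}\pmod L .$$
Thus
$$0\ne a\in M\ \Longrightarrow\ a^p\in M\setminus L. \tag{5}$$

Write $v_t^{\,p^{e-1}}=\sum_{i=0}^{p^{e-1}}t^ia_i$. The $a_i$ are nonzero. Assume that they lie in $M$, which is clear for $e=1$. Then
$$\sum_jt^j\sigma_j=\Big(\sum_it^ia_i\Big)^p\equiv\sum_it^{pi}a_i^p\pmod{L[t]}.$$
So $\sigma_j\in L$ if $p\nmid j$, and by (5), $\sigma_j\in M\setminus L$ if $p\mid j$. In particular all $\sigma_j$ lie in $M$, so the lemma follows by induction on $e$. ∎

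**Proposition 3.4.** *For $m\ge3$,*
$$\dim\big(\Lambda_d\cap J_d(\Sigma)\big)=\begin{cases}p^{e-1}\max(0,\,p+1-m)&\text{if }\operatorname{char}K=p>0\text{ and }d=p^e,\\0&\text{otherwise.}\end{cases}$$

*Proof.* Let $F=\sum_{j=1}^d\lambda_j[x,\sigma_j]$ and $w(t)=\sum_{j=1}^d\lambda_jW_j(t)$. By (4) and Lemma 2.1(a), for each $t\in K$,
$$F\in[v_t,L_d]\iff w(t)\in L_d+Kv_t^{\,d}. \tag{6}$$
We have $w(0)=\sum_j\lambda_j\sigma_j$. By the multigrading, (6) holds at $t=0$ exactly when $\lambda_j\sigma_j\in L$ for all $j\ge1$. By Lemma 3.3 this forces $F=0$, unless $\operatorname{char}K=p$ and $d=p^e$. In that case it says that $\lambda_j=0$ whenever $p\mid j$, and we now assume this.

For $t\ne0$,
$$w(t)=\sum_{i=0}^dC_i(t)\,t^i\sigma_i,\qquad C_i(t)=\sum_{1\le j\le i}\lambda_jt^{-j}.$$
By Lemma 3.3 and the multigrading, $w(t)-\mu v_t^{\,d}$ lies in $L$ if and only if $C_i(t)=\mu$ for all $i$ divisible by $p$. Since $C_0(t)=0$, condition (6) is equivalent to
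$$\sum_{j=1}^{p-1}\lambda_{ap+j}\,t^{-j}=0\qquad(0\le a<p^{e-1}).$$
Let $t$ run over the $m-2$ nonzero elements of $\Sigma$. For each $a$ we obtain a Vandermonde system of rank $\min(p-1,m-2)$ in its own $p-1$ unknowns. This gives the formula. ∎

**Proof of Theorem C.** Let $m\ge4$ and $F\in J_d(\Sigma)$. The pairings of $F$ with the elements (3) are polynomials in $t$ of degree at most $2$. By Lemma 3.1 they vanish on $\Sigma$, and $|\Sigma|\ge3$, so they vanish identically. Lemma 3.1 over $K[t]$ and Lemma 3.2 now give $F\in\Lambda_d$.

Thus $J_d(\Sigma)\subseteq\Lambda_d$, and by (1), Proposition 3.4 computes $\dim H_d(S)$. Sum over $d$, using Lemma 2.2(a). ∎

**Proof of Theorem B and Theorem A(1) for $r=2$.** Every simple set with at most three elements is contained in one with exactly three. By (2), the latter has $\dim H_3=2\cdot2-3=1$. So a simple test set has at least four elements. By Lemma 2.2(b), there is no test set at all over $\mathbb F_2$.

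If $K\ne\mathbb F_2$, then $V$ contains at least four lines, and at least $p+1$ lines in characteristic $p$. Theorem C therefore gives Theorem B(1). The existence of a test set implies Theorem A(1). ∎

### 3.3. The field with two elements

Over $\mathbb F_2$ there is no fourth line in $V$. The element $[x,y]$ takes its place in every degree except the top one.

**Proposition 3.5.** *Let $K=\mathbb F_2$, $S=\{x,y,x+y\}$ and $D\in T_d(S)$. If $D([x,y])\in[[x,y],L_d]$, then $D\in I_d$.*

*Proof.* Signs play no role here. We first prove that, in $K[t]$,
$$\langle D(v_t),\alpha_t\gamma\alpha_t\rangle=0\quad\text{for all words $\gamma$ of length }d-1. \tag{7}$$
Elements of $I_d$ satisfy (7), since $\alpha_t(v_t)=0$. So for this purpose we may assume that $D([x,y])=0$. This means that
$$\Phi:=yD(x)+xD(y)=D(x)y+D(y)x .$$
Hence $\rho\Phi=\Phi$. The functional $\phi=\langle\Phi,\cdot\rangle$ is therefore invariant under cyclic permutation of words. It satisfies
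$$\phi(\alpha_t\delta)=\langle D(v_t),\delta\rangle,\qquad\phi(\xi\delta)=\langle D(y),\delta\rangle .$$
So the left side of (7) equals $\phi(\alpha_t^3\gamma)$, where
$$\alpha_t^3=\eta^3+tP+t^2Q+t^3\xi^3,\qquad P=\eta^2\xi+\eta\xi\eta+\xi\eta^2,\qquad Q=\xi^2\eta+\xi\eta\xi+\eta\xi^2 .$$

Apply Lemma 3.1 with $n=0$ to $D(x)$, to $D(x+y)$ and, with $x$ and $y$ interchanged, to $D(y)$. This gives
$$\phi(\eta^3\gamma)=\phi(\xi^3\gamma)=0,\qquad\phi(P\gamma)=\phi(Q\gamma). \tag{8}$$
Now apply it with $n=1$ to $D(x)$. For each word $\delta$ of length $d-2$ we get
$$0=\phi(\eta\,\xi\eta\delta\eta+\eta\,\eta\delta\eta\xi)=\phi\big((\eta^2\xi\eta+\eta\xi\eta^2)\delta\big)=\phi(P\eta\delta).$$
The last step uses $\phi(\xi\eta^3\delta)=\phi(\eta^3\delta\xi)=0$. By symmetry, $\phi(Q\xi\delta)=0$. Every word $\gamma$ of length $d-1\ge1$ has the form $\eta\delta$ or $\xi\delta$. So the common value $\phi(P\gamma)=\phi(Q\gamma)$ in (8) is zero. This proves (7).

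Next change $D$ by an element of $I_d$ so that $D(y)=0$. This preserves (7). Put $F=D(x)\in J_d(\{0,1\})$. The coefficient of $t^2$ in (7) shows that $F$ pairs to zero with every word that begins and ends with $\xi$. Hence the pairings of $F$ with the elements (3) have degree at most $1$ in $t$. They vanish at $t=0$ and $t=1$, so they vanish identically.

By Lemmas 3.1 and 3.2, $F\in\Lambda_d$. Proposition 3.4 with $p=2$ and $m=3$ gives $F=0$. ∎

**Proof of Theorem A(2).** Let $S=\{x,y,x+y\}=V\setminus\{0\}$. Let $D=\sum_{d=0}^{c-1}D_d$ be an almost inner derivation of $\mathfrak f_{2,c}$, where $D_d(V)\subseteq L_{d+1}$. Each $D_d$ lies in $T_d(S)$, so $D_0=0$ and $D_1\in I_1$. This settles the case $c\le2$.

Let $c\ge3$. For $2\le d\le c-2$, the component of degree $d+2$ of the almost inner condition at $[x,y]$ gives $D_d([x,y])\in[[x,y],L_d]$. So $D_d\in I_d$ by Proposition 3.5.

Conversely, since $S=V\setminus\{0\}$, every element of $T_{c-1}(S)$ is an almost inner derivation of $\mathfrak f_{2,c}$, by the computation in the proof of Lemma 2.2(b). Therefore
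$$\operatorname{AID}(\mathfrak f_{2,c})/\operatorname{Inn}(\mathfrak f_{2,c})\cong H_{c-1}(S),$$
and (2) gives the dimension.

From $(\ell_2,\dots,\ell_9)=(1,2,3,6,9,18,30,56)$ we obtain:

| $c$ | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|
| $2\ell_{c-1}-\ell_c$ | 0 | 1 | 0 | 3 | 0 | 6 | 4 |

The identity $2^n=\sum_{k\mid n}k\ell_k$ implies $2^n-2^{n/2+1}<n\ell_n\le2^n$. For $d\ge9$ we have $2^{d/2-1}\ge d+1$, and hence
$$2\ell_d-\ell_{d+1}>\frac{2^{d+1}}{d(d+1)}-\frac{2^{d/2+2}}{d}\ge0 .$$
So the dimension is positive for all $c\ge10$. ∎

The smallest exception is the $8$-dimensional algebra $\mathfrak f_{2,4}$ over $\mathbb F_2$. It has the non-inner almost inner derivation
$$D(y)=0,\qquad D(x)=[x,[x+y,[x,y]]]=[x+y,[x,[x,y]]].$$

## 4. Three or more generators

In this section $r\ge3$ and $K$ is arbitrary. The following proposition completes the proof of Theorem A.

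**Proposition 4.1.** *If $x_1,\dots,x_r$ is a basis of $V$, then $S=\{x_i\}\cup\{x_i+x_j:i<j\}$ is a test set.*

*Proof.* Let $d\ge1$ and $D\in T_d(S)$. Write $D(x_i)=[x_i,w_i]$ and $D(x_i+x_j)=[x_i+x_j,w_{ij}]$ with $w_i,w_{ij}\in L_d$. Then
$$[x_i,w_i-w_{ij}]+[x_j,w_j-w_{ij}]=0 .$$
By Lemma 2.1(b), $w_i-w_j\in L_d\cap K\langle x_i,x_j\rangle$.

If $d\ge2$, every word occurring in $w_i-w_j$ contains both $x_i$ and $x_j$, and no other letter. For distinct $i,j,l$, the three terms of
$$(w_i-w_j)+(w_j-w_l)+(w_l-w_i)=0$$
therefore involve disjoint sets of words. So all the $w_i$ are equal, and $D\in I_d$.

If $d=1$, the coefficient of $x_l$ in $w_i$ has the same value $\lambda_l$ for all $i\ne l$. Then $w=\sum_l\lambda_lx_l$ satisfies $D(x_i)=[x_i,w]$ for all $i$. ∎

### 4.1. The lower bound

For a spanning set $S=\{v_1,\dots,v_m\}$ of $V$, let
$$R(S)=\Big\{\lambda\in K^m:\sum_i\lambda_iv_i=0\Big\}.$$
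This space has dimension $m-r$. Let $\varepsilon_i\in R(S)^*$ be the functional $\lambda\mapsto\lambda_i$. The family $(\varepsilon_i)$ is the Gale transform of $S$.

Let $k(r)$ be the least $k\ge3$ with $|\mathbb P^{k-1}(K)|\ge r+k$. For finite $K$, this inequality is the Hamming bound of coding theory. Theorem B(2) says that $\tau(r,K)=r+k(r)$.

**Lemma 4.2.** *If $S=\{v_1,\dots,v_m\}\subset V$ is a simple test set, then $m\ge r+3$, and the $\varepsilon_i$ are nonzero and pairwise non-proportional. Consequently $\tau(r,K)\ge r+k(r)$.*

*Proof.* For $v\ne0$, the subspace $[v,V]$ has codimension $\binom{r-1}2$ in $L_2$. If $m\le r+2$, then
$$\dim T_1(S)\ge r\binom r2-(r+2)\binom{r-1}2=2(r-1)>r=\dim I_1,$$
which is a contradiction.

Suppose that $\varepsilon_i$ and $\varepsilon_j$ are linearly dependent for some $i\ne j$. Since $V\cong K^m/R(S)$, there is then a nonzero $f\in V^*$ that vanishes on all $v_l$ with $l\ne i,j$. The map $D(v)=f(v)[v_i,v_j]$ lies in $T_1(S)$. It is nonzero, and its kernel has dimension $r-1\ge2$. A nonzero element of $I_1$ has a one-dimensional kernel, so $D\notin I_1$. This is again a contradiction.

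Thus $k=m-r$ satisfies $k\geq3$ and $|\mathbb P^{k-1}(K)|\ge m=r+k$. The last assertion follows from Lemma 2.2(b). ∎

### 4.2. Rigid sets

For the upper bound we use a single condition in degree two that controls all degrees. Call a linear map $\varphi:V\to A_2$ *trivial* if $\varphi(v)=va+bv$ for fixed $a,b\in V$. Call a spanning set $S\subseteq V$ *rigid* if every linear map $\varphi:V\to A_2$ satisfying
$$\varphi(v)\in vV+Vv\qquad\text{for all }v\in S \tag{9}$$
is trivial. Any subset of $V$ that contains a rigid set is rigid.

**Lemma 4.3.** *A rigid set is a test set.*

*Proof.* Let $S$ be rigid, and choose a basis $x_1,\dots,x_r$ of $V$ inside $S$. Let $d\ge1$ and $D\in T_d(S)$. For $v\in S$, write $D(v)=[v,w_v]$ with $w_v\in L_d$.

Write $A_{d+1}=V\otimes A_{d-1}\otimes V$, and expand $D$ with respect to a basis of the middle factor. Each coefficient is a linear map $V\to V\otimes V$ that satisfies (9), so it is trivial. Hence there are $a,b\in A_d$ with
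$$D(v)=va+bv\qquad\text{for all }v\in V.$$

Put $z=a+b$. For $v\in S$ we have $zv=[v,w_v-a]$. So $v(w_v-a)\in A_dv$, which forces $w_v-a=u_vv$ for some $u_v\in A_{d-1}$. Cancelling $v$ on the right gives $z=[v,u_v]$.

In particular, $[x_i,u_{x_i}]=[x_j,u_{x_j}]$. Lemma 2.1(b) then gives $z\in K\langle x_i,x_j\rangle$ for all $i\ne j$. Since $r\ge3$ and $d\ge1$, it follows that $z=0$. Thus $D(v)=[v,a]$ for all $v$.

It remains to show that $a\in L_d$, which is clear if $d=1$. If $d\ge2$, Lemma 2.1(a) gives $a=w_{x_i}+\mu_ix_i^d$ with $\mu_i\in K$. In $\operatorname{Sym}(V)$ we obtain $\mu_1x_1^d=\mu_2x_2^d$. So $\mu_1=0$, and $a=w_{x_1}\in L_d$. ∎

**Lemma 4.4.** *Let $r=4$. Over every field, the following seven vectors form a rigid set:*
$$x_1,\quad x_2,\quad x_3,\quad x_4,\quad x_1+x_2+x_4,\quad x_1+x_3+x_4,\quad x_2+x_3+x_4 .$$

*Proof.* Let $\varphi$ satisfy (9). The conditions at the basis vectors give
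$$\varphi(x_s)=h_sx_s^2+\sum_{l\ne s}(a_{sl}\,x_sx_l+b_{sl}\,x_lx_s).$$
Let $\{i,j,l\}=\{1,2,3\}$ and $v=x_i+x_j+x_4$. Write $\varphi(v)=vg+fv$, where $f=\sum f_sx_s$ and $g=\sum g_sx_s$. For $s\ne l$, the coefficients of $x_sx_l$ and $x_lx_s$ give $a_{sl}=g_l$ and $b_{sl}=f_l$.

So for $l\le3$, the scalars $a_{sl}$ and $b_{sl}$ do not depend on $s$. After subtracting a trivial map, we may assume that they are all zero, and also that $a_{14}=b_{14}=0$.

The matrix of coefficients of $x_sx_t$ in $\varphi(v)$, for $s,t\in\{i,j,4\}$, is now
$$\begin{pmatrix}h_i&0&a_{i4}\\0&h_j&a_{j4}\\b_{i4}&b_{j4}&h_4\end{pmatrix}.$$
By (9) its entries have the form $f_s+g_t$. So the difference of any two rows, or of any two columns, has all entries equal. The first two rows give
$$h_i=-h_j=a_{i4}-a_{j4}\qquad\text{for all distinct } i,j\le3 .$$
Hence $h_1=(a_{14}-a_{24})+(a_{24}-a_{34})=h_1+h_2$. So $h_2=0$. It follows that $h_1=h_3=0$ and $a_{24}=a_{34}=a_{14}=0$.

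The first two columns now give $b_{24}=b_{34}=b_{14}=0$. Finally, the first and last rows give $h_4=0$. Thus $\varphi=0$. ∎

The next lemma raises the rank by one at the cost of one additional vector.

**Lemma 4.5.** *Let $S=\{v_1,\dots,v_m\}\subset V$ be simple and rigid, and suppose that $m<|\mathbb P^{m-r-1}(K)|$. Then a space of dimension $r+1$ contains a simple rigid set of $m+1$ elements.*

*Proof.* Put $R=R(S)$. By Lemmas 4.3 and 4.2, all the $\varepsilon_i$ are nonzero. By hypothesis, there is a nonzero $\pi\in R^*$ that is proportional to none of them.

*Claim. If $\mu\in K^m$ satisfies $\sum_i\lambda_i\mu_iv_i=0$ for all $\lambda\in\ker\pi$, then $\mu_1=\dots=\mu_m$.*

The map $\lambda\mapsto\sum_i\lambda_i\mu_iv_i$ has rank at most one on $R$. So its image lies in $Kz$ for some $0\ne z\in V$. Hence $v_i\mapsto\mu_i[v_i,z]$ extends to a linear map $V\to A_2$. This map satisfies (9), so it has the form $v\mapsto va+bv$. Projecting to $\operatorname{Sym}(V)$ shows that $b=-a$. Therefore
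$$\mu_iz-a\in Kv_i\qquad\text{for all }i.$$
Since $r\ge3$, some $v_s$ lies outside the span of $z$ and $a$, and then $a=\mu_sz$. Subtracting the constant $\mu_s$ from $\mu$ preserves the hypothesis of the claim. So we may assume that $\mu_iz\in Kv_i$ for all $i$.

As $S$ is simple, at most one $\mu_j$ is now nonzero. If one is, the hypothesis says that $\varepsilon_j$ vanishes on $\ker\pi$. Then $\varepsilon_j$ is proportional to $\pi$, contrary to the choice of $\pi$. This proves the claim.

Choose $\pi_i\in K$ with $\pi(\lambda)=\sum_i\pi_i\lambda_i$ on $R$. Put
$$V'=V\oplus Ke,\qquad v_i'=v_i+\pi_ie,\qquad S'=\{e,v_1',\dots,v_m'\}.$$
The set $S'$ is simple. For $\lambda\in R$ we have $\sum_i\lambda_iv_i'=\pi(\lambda)e$. In particular, the $v_i'$ alone span $V'$.

Let $\varphi:V'\to V'\otimes V'$ satisfy (9) for $S'$. Since $\varphi(e)\in eV'+V'e$, it induces a map $V\to V\otimes V$, where we identify $V$ with $V'/Ke$. The induced map satisfies (9) for $S$, so it is trivial. After subtracting a trivial map from $\varphi$, we may assume that the induced map is zero.

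Write $\varphi(v_i')=v_i'a_i+b_iv_i'$. Modulo $e$ this gives $v_i\bar a_i+\bar b_iv_i=0$, so $\bar a_i=\kappa_iv_i=-\bar b_i$ for some $\kappa_i\in K$. It follows that
$$\varphi(v_i')=\mu_i\,v_i'e+\nu_i\,ev_i'\qquad\text{for some }\mu_i,\nu_i\in K .$$
For $\lambda\in\ker\pi$, apply $\varphi$ to the relation $\sum_i\lambda_iv_i'=0$. The components in $V\otimes e$ and $e\otimes V$ give
$$\sum_i\lambda_i\mu_iv_i=0,\qquad\sum_i\lambda_i\nu_iv_i=0 .$$
By the claim, $\mu$ and $\nu$ are constant. So $\varphi$ agrees with a trivial map on the spanning set $\{v_i'\}$. Hence $S'$ is rigid. ∎

**Proof of Theorem B(2).** Lemma 4.2 gives the lower bound. Since $|\mathbb P^2(K)|\ge7$, we have $k(3)=k(4)=3$. For $r=3$, Proposition 4.1 provides a test set with six elements.

For $r\ge4$, by Lemma 4.3 it suffices to construct a simple rigid set of size $r+k(r)$. We use induction on $r$, starting from Lemma 4.4. Let $S$ be such a set in rank $r$, and put $k=k(r)$ and $m=r+k$.

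If $m<|\mathbb P^{k-1}(K)|$, then $k(r+1)=k$, and Lemma 4.5 gives the required set.

Otherwise $K$ is finite and $m=|\mathbb P^{k-1}(K)|$. Then $|\mathbb P^k(K)|\ge2m+1\ge m+2$, so $k(r+1)=k+1$. We also have $k\le r-1$, because
$$|\mathbb P^{r-2}(K)|\ge2^{r-1}-1\ge 2r-1\qquad\text{for }r\ge4.$$
So $V$ contains more than $m$ lines, and we can enlarge $S$ to a simple rigid set of $m+1$ elements. Since $m+1<|\mathbb P^k(K)|$, Lemma 4.5 applies to the enlarged set. It yields a simple rigid set in rank $r+1$ of size $m+2=(r+1)+k(r+1)$. ∎

## 5. Free nilpotent groups

Endimioni [E] proved that an automorphism of a free nilpotent group that sends every element to a conjugate is inner. Theorem B shows that a bounded number of elements is enough.

**Corollary 5.1.** *Let $F$ be a free group of rank $r\ge2$. There is a subset $X\subset F$, of size $4$ if $r=2$ and of size $r+3$ if $r\ge3$, with the following property. For every $c$, an automorphism of $G=F/\gamma_{c+1}(F)$ that sends the image of each element of $X$ to a conjugate is inner. If $F$ is free on $a,b$, one may take $X=\{a,b,ab,ab^{-1}\}$.*

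*Proof.* Choose a simple test set $S\subset\mathbb Q^r$ of size $\tau(r,\mathbb Q)$ consisting of primitive integer vectors. Lift each $v\in S$ to an element $g_v\in F$, and let $X=\{g_v:v\in S\}$. Write $\gamma_j=\gamma_j(G)$. By the Magnus–Witt theorem [MKS, Chapter 5], $\bigoplus_j\gamma_j/\gamma_{j+1}$ is the free nilpotent Lie ring $\bigoplus_{j\le c}L_j(\mathbb Z)$, and $L_j(\mathbb Z)$ is a lattice in $L_j(\mathbb Q)$.

Let $\theta$ be an automorphism as in the statement. It is trivial modulo $\gamma_2$, because $S$ spans $\mathbb Q^r$. Suppose that it is trivial modulo $\gamma_{d+1}$, where $1\le d<c$. Then $g\mapsto g^{-1}\theta(g)$ induces a homomorphism $D:\mathbb Z^r\to L_{d+1}(\mathbb Z)$.

For $v\in S$, write $\theta(g_v)=h^{-1}g_vh$. If $h\in\gamma_j$ with $j<d$, then the class of $h$ in $L_j(\mathbb Z)$ commutes with $v$. By Lemma 2.1(a), this class is zero if $j\ge2$, and is an integer multiple of $v$ if $j=1$. After multiplying $h$ on the left by a power of $g_v$, we may therefore assume that $h\in\gamma_d$. So $D(v)=[v,w_v]$ with $w_v\in L_d(\mathbb Z)$.

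Since $S$ is a test set, $D=[\,\cdot\,,w]$ for some $w\in L_d(\mathbb Q)$. The element $w$ is integral. For $d\ge2$ this holds because $w=w_v$, and for $d=1$ it holds because $[u,w]$ is integral for all $u\in\mathbb Z^r$. Composing $\theta$ with a suitable inner automorphism therefore makes it trivial modulo $\gamma_{d+2}$, and preserves the hypothesis. Induction on $d$ completes the proof. ∎

## References

[AvM] M. Adler and P. van Moerbeke, *Completely integrable systems, Euclidean Lie algebras, and curves*, Adv. Math. 38 (1980), 267–317.

[AT] A. Alekseev and C. Torossian, *The Kashiwara–Vergne conjecture and Drinfeld's associators*, Ann. of Math. 175 (2012), 415–463; arXiv:0802.4300.

[BDV1] D. Burde, K. Dekimpe and B. Verbeke, *Almost inner derivations of Lie algebras*, J. Algebra Appl. 17 (2018), 1850214; arXiv:1704.06159.

[BDV2] D. Burde, K. Dekimpe and B. Verbeke, *Almost inner derivations of Lie algebras II*, Internat. J. Algebra Comput. 31 (2021), 341–364; arXiv:1905.08145.

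[DG] H. Dietrich and W. A. de Graaf, *A computational approach to almost-inner derivations*, J. Symbolic Comput. 125 (2024), 102312.

[E] G. Endimioni, *Pointwise inner automorphisms in a free nilpotent group*, Q. J. Math. 53 (2002), 397–402.

[GW] C. S. Gordon and E. N. Wilson, *Isospectral deformations of compact solvmanifolds*, J. Differential Geom. 19 (1984), 241–256.

[J] N. Jacobson, *Lie Algebras*, Interscience, 1962.

[KO] B. Kunyavskii and V. Ostapenko, *Tate–Shafarevich groups and algebras*, Internat. J. Algebra Comput. 33 (2023).

[MKS] W. Magnus, A. Karrass and D. Solitar, *Combinatorial Group Theory*, Interscience, 1966.

[RS] V. Remeslennikov and R. Stöhr, *The equation $[x,u]+[y,v]=0$ in free Lie algebras*, Internat. J. Algebra Comput. 17 (2007), 1165–1187.

[SV] V. Serganova and A. Vaintrob, *Almost inner derivations of Lie superalgebras*, arXiv:2509.00689.
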